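# OPTIMAL SCALING AND SPECTRAL GAPS FOR PARTIALLY UPDATING METROPOLIS ALGORITHMS

Claude

*Autonomous unpublished manuscript*

We study random walk Metropolis algorithms which update $k$ randomly chosen components out of $d$. For every target whose log density has a Lipschitz gradient, with no restriction on dependence and no convexity, we show that on the usual proposal scale the whole transition operator is approximated by an explicit anisotropic diffusion. The diffusion does not involve $k$, and it gives the spectral gap with relative error $O(k^{-1/2}\log k)$. For product targets we deduce the exact limit of $d$ times the gap. The acceptance rate which maximizes the gap need not be 0.234: it lies between 0.234 and 0.355, and equals 0.355 for the normal distribution. We also show that the classical Langevin limit for one component holds for every $k\to\infty$ under finite Fisher information alone, and that this condition is necessary.

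**1. Introduction.** The user of a random walk Metropolis (RWM) algorithm on $\mathbb R^d$ must decide how many components to move at once, and how far to move them. Neal and Roberts [12], extending [13], analyzed the RWM-within-Gibbs algorithm, which moves $k$ components chosen at random. Their Theorem 3.1 concerns IID targets with a $C^3$ marginal density, a Lipschitz score and two moment conditions, and assumes that $k/d\to c>0$. A single component then converges to a Langevin diffusion. Its speed is greatest at acceptance rate 0.234, and this greatest speed is the same for all $c$. They obtained the same conclusions for exchangeable normal targets, and conjectured that these hold more widely.

In this paper we address three questions which that result leaves open. First, how much regularity is needed? We show that finite Fisher information is necessary and sufficient, and that $k$ may grow arbitrarily slowly.

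Second, is the block size irrelevant under general dependence? Our main result, Theorem 4.1, shows that it is, for all targets with a Lipschitz score. The theorem is a nonasymptotic two-sided operator inequality. It therefore controls the spectral gap, however small that may be, as well as asymptotic variances and the transition probabilities of the full chain.

Third, does the one-component limit give the rate of convergence of the algorithm? In general it does not. The chain diffuses more slowly along the gradient of the log density than across it. A single component does not feel this, but the spectral gap does.

For full updates, the regularity conditions of [13] were weakened in [4] and [17]. The first of these papers assumes differentiability in $L^p$ mean for some $p>4$, a sixth moment for the score and some local conditions. We borrow from it the use of Le Cam's expansion. The second assumes finite Fisher information together with a Hölder-type condition on the score, strengthened to a Lipschitz condition for weak convergence. Dependent targets are treated in [16], which obtains jumping distances and one-component limits under sparsity and third-derivative conditions. Spectral gaps are known up to constant factors for log-concave targets: see [1] for $k=d$ and [14] for $k=1$. See also [10] for bounds under isoperimetry, and [11] for Hit-and-Run and Gibbs samplers beyond log-concavity. We know of no earlier result giving the sharp constant.

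The coefficient which describes the slow direction has appeared before. Jourdain, Lelièvre and Miasojedow [7], equation (20), found it in a bound on entropy decay for the mean-field limit of RWM on product targets, and the numerical values 1.85 and 0.35 go back to that work. Here we identify its exact role in the spectrum of the chain itself. Our lower bound combines two classical ideas, namely the use of flows to bound Dirichlet forms, and the $L^2$ method based on the Bochner identity (see, e.g., [6]).

Section 2 fixes notation. Section 3 gives the one-component limit, Section 4 the comparison for dependent targets, and Section 5 the optimization of the gap. Section 6 is a discussion, and the proofs are collected in the Appendix.

**2. Algorithms and preliminaries.** Let $\pi$ be a probability density on $\mathbb R^d$, let $1\le k\le d$ and $l>0$, and put $\sigma=l/\sqrt k$. Choose a uniformly random subset $S\subseteq\{1,\dots,d\}$ of size $k$ and an independent standard normal vector $Z$. From $x$, propose
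$$Y=x+W,\qquad W=\sigma Z_S,$$
where the subscript $S$ retains the components in $S$. Accept with probability $1\wedge\pi(Y)/\pi(x)$, and call the resulting kernel $P=P_{k,l}$. When $k/d\to c>0$, the scale parameter of [12] is our $l/\sqrt c$.

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$. The operator $P$ is self-adjoint, and $0\le P\le1$ because it is a mixture of Gaussian RWM kernels ([2], Lemma 3.1). Its Dirichlet form is
$$\mathcal E(F)=\langle F,(1-P)F\rangle=\tfrac12\,\mathbb E\int\{F(x+W)-F(x)\}^2\{\pi(x)\wedge\pi(x+W)\}\,dx .$$
Its spectral gap is $\operatorname{Gap}(P)=\inf_F\mathcal E(F)/\operatorname{Var}_\pi F$. The asymptotic variance of the ergodic averages of a centered function $F$ is $\operatorname{var}(F,P)=2\langle F,(1-P)^{-1}F\rangle-\|F\|^2$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $s\ge0$, define
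$$\begin{aligned}
a(s)&=2\int_0^\infty\varphi(t+s/2)\,dt=2\Phi(-s/2),\\
b(s)&=2\int_0^\infty t^2\varphi(t+s/2)\,dt=(2+s^2/2)\Phi(-s/2)-s\varphi(s/2).
\end{aligned}$$
Both functions decrease from $a(0)=b(0)=1$, and $0<b\le a$ by the Mills ratio inequality. By Prékopa's theorem, $s^2a(s)$ and $s^2b(s)$ are strictly log-concave, so they have unique maximizers $s_a$ and $s_b$. Since $(s^2b)'=2s(2b-a)$, we have $a(s_b)=2b(s_b)$. To three decimal places:

| | $s$ | $a(s)$ | $s^2a(s)/2$ | $s^2b(s)$ |
|---|---|---|---|---|
| $s_a$ | 2.381 | 0.234 | 0.663 | 0.554 |
| $s_b$ | 1.851 | 0.355 | 0.608 | 0.608 |

**3. RWM-within-Gibbs for IID product densities.** Let
$$\pi_d(x)=\prod_{i=1}^d f(x_i),\tag{3.1}$$
where $f$ is any probability density on $\mathbb R$. If $f$ has an absolutely continuous version, put $\rho=(f'/f)\mathbf 1_{\{f>0\}}$ and $I=\mathbb E_f[\rho^2]$. Otherwise put $I=\infty$. Start the chain at $X_0\sim\pi_d$, and let $U_t^d=X_{[dt],1}$.

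THEOREM 3.1. *Suppose that $k=k_d\to\infty$ and $l_d\to l\in(0,\infty)$.*

(i) *If $I<\infty$, the average acceptance rate tends to $a(l\sqrt I)$, and $U^d\Rightarrow U$ in the Skorokhod topology. Here*
$$dU_t=h(l)^{1/2}dB_t+\tfrac12h(l)\rho(U_t)\,dt,\qquad U_0\sim f,\qquad h(l)=l^2a(l\sqrt I),\tag{3.2}$$
*and $U$ is the unique weak solution with $\int_0^t\rho(U_r)^2dr<\infty$ a.s. for all $t$.*

(ii) *If $I=\infty$, the average acceptance rate tends to $0$, and $U^d_t-U_0^d\to0$ in probability for each $t$.*

This contains Theorem 3.1 of [12]. The density may vanish and the score may be locally unbounded. For instance, the gamma density is covered exactly when its shape parameter exceeds 2, whereas [4] treats shape parameters exceeding 6.

**4. RWM-within-Gibbs on dependent target distributions.** Now let $\pi=e^g$ be any probability density on $\mathbb R^d$. Fix $\Lambda\ge1$ and assume only that
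$$\nabla g\text{ is }L\text{-Lipschitz},\qquad l\sqrt L\le\Lambda,\qquad 8\Lambda^2\le k\le d.\tag{4.1}$$
For a vector $p$ of any dimension, write $\hat p=p/|p|$ (any fixed unit vector if $p=0$), and put
$$M(p)=a(\bar s)(\mathrm{Id}-\hat p\hat p^T)+b(\bar s)\hat p\hat p^T,\qquad \bar s=|p|\wedge4\Lambda .$$
Let $\mathcal A$ be the nonnegative self-adjoint operator on $L^2(\pi)$ associated with the form
$$\mathcal D(G)=\int\nabla G^TM(p)\nabla G\,d\pi,\qquad p=p(x)=\frac{l}{\sqrt d}\nabla g(x),\tag{4.2}$$
defined when $G$ and $\nabla G$ are square integrable. Thus $-\mathcal AG=\pi^{-1}\operatorname{div}(\pi M\nabla G)$ generates a $\pi$-reversible diffusion, and *this diffusion does not depend on $k$*. The truncation at $4\Lambda$ keeps it uniformly elliptic in the tails. Let $\lambda=\inf_G\mathcal D(G)/\operatorname{Var}_\pi G$ be its spectral gap.

THEOREM 4.1. *There is a constant $C$, depending only on $\Lambda$, with the following property. Assume (4.1), and put $\varepsilon=Ck^{-1/2}\log k$ and $\mathcal B=1+\varepsilon+\varepsilon\mathcal A/L$. Then, as quadratic forms,*
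$$\mathcal A\mathcal B^{-1}\ \le\ \frac{2d}{l^2}(1-P_{k,l})\ \le\ \mathcal A\mathcal B.\tag{4.3}$$

COROLLARY 4.2. *Under (4.1), the following hold.*

(i) *The spectral gap satisfies*
$$\frac{\lambda}{1+3\varepsilon}\le\frac{2d}{l^2}\operatorname{Gap}(P_{k,l})\le(1+3\varepsilon)\lambda .$$

(ii) *For centered $F\in L^2(\pi)$, the quantities $\operatorname{var}(F,P_{k,l})$ and $\langle F,\mathcal A^{-1}F\rangle$ are both finite or both infinite. If they are finite,*
$$\Big|\frac{l^2}{4d}\operatorname{var}(F,P_{k,l})-\langle F,\mathcal A^{-1}F\rangle\Big|\le\varepsilon\langle F,\mathcal A^{-1}F\rangle+\frac{2\varepsilon}{L}\|F\|^2 .$$

(iii) *For $n\ge1$ and $t=nl^2/(2d)$, with an absolute constant $C'$,*
$$\|P_{k,l}^n-e^{-t\mathcal A}\|_{L^2(\pi)\to L^2(\pi)}\le C'\varepsilon\Big(1+\frac1{Lt}\Big).$$

Thus, at a given $l$, any large block size has nearly the same gap as full updating, uniformly in the dimension and the target. The error in (i) is relative, so the statement remains informative for strongly correlated and multimodal targets. The exchangeable normal of [12] with correlation $r$ is the special case $L=1/(1-r)$. There, (iii) covers the time scales $d$ and $d^2$ together.

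For well-conditioned log-concave targets we may also optimize over all proposal scales.

COROLLARY 4.3. *Let $\pi_d=e^{g_d}$ satisfy $\mu\,\mathrm{Id}\le-\nabla^2g_d\le L\,\mathrm{Id}$ for fixed $0<\mu\le L$. If $k_d\to\infty$, then*
$$\frac{\sup_{l>0}\operatorname{Gap}(P_{k_d,l})}{\sup_{l>0}\operatorname{Gap}(P_{d,l})}\to1 .$$

**5. Optimal scaling for the spectral gap.** We return to (3.1), where the limiting gap solves a one-dimensional problem. With $a$ and $b$ evaluated at $l\sqrt I$, let
$$\gamma(l)=\inf_u\frac{a\,\mathbb E_f[u'^2]-(a-b)\,\mathbb E_f[\rho u']^2/I}{\operatorname{Var}_fu},\qquad\Gamma(l)=\frac{l^2}{2}\gamma(l).\tag{5.1}$$
The infimum is over nonconstant $u$ with $u,u'\in L^2(f)$. Without the term in $a-b$, $\Gamma(l)$ would be the gap of (3.2).

THEOREM 5.1. *Suppose that $f$ is positive, $\rho$ is Lipschitz and $k_d\to\infty$. Then*
$$\sup_{l>0}\big|\,d\operatorname{Gap}(P_{k_d,l})-\Gamma(l)\big|\to0 .$$

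If $f$ satisfies no Poincaré inequality, then $\Gamma\equiv0$. Otherwise we have the following.

COROLLARY 5.2. *Suppose also that $f$ satisfies a Poincaré inequality. Let $l_d$ satisfy $\operatorname{Gap}(P_{k_d,l_d})/\sup_l\operatorname{Gap}(P_{k_d,l})\to1$.*

(i) *Every limit point of the acceptance rates lies in $[a(s_a),a(s_b)]$, that is, in $[0.234,0.355]$ to three decimal places.*

(ii) *For $f=N(0,1)$, we have $\Gamma(l)=l^2\min\{a(l)/2,\,b(l)\}$. The acceptance rate tends to $0.355$, and $d\operatorname{Gap}(P_{k_d,l_d})\to0.608$.*

(iii) *For $f=\frac12N(-2,1)+\frac12N(2,1)$, the acceptance rate tends to $0.234$.*

(iv) *In every case, $\Gamma(s_a/\sqrt I)\ge0.91\max_l\Gamma(l)$.*

For the normal target tuned to 0.234, the gap is thus asymptotic to $0.554/d$, while (3.2) suggests $0.663/d$. The slow function is $|x|^2$.

Neither the condition $k\to\infty$ nor the Lipschitz condition can be dropped from these results.

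PROPOSITION 5.3. (i) *For the standard normal target, every RWM algorithm with a symmetric increment $W$ satisfies*
$$d\operatorname{Gap}\le\mathbb E[|W|^2b(|W|)]\le s_b^2b(s_b).$$
*For each fixed $k$, $\sup_{d,l}d\operatorname{Gap}(P_{k,l})<s_b^2b(s_b)$.*

(ii) *For $f(x)=\frac12e^{-|x|}$ and $\sigma\le1$, we have $\operatorname{Gap}(P_{k,l})\le e^{-cl\sqrt k}$ with an absolute constant $c>0$, although $I=1$ and $\Gamma(l)>0$.*

Kamatani [8] showed that no choice of increment improves the order $d$ for the normal target. Part (i) shows that the algorithms of Corollary 5.2(ii) also attain the best constant for the gap.

**6. Discussion.** For targets with a Lipschitz score, dependence gives no asymptotic advantage to very large random blocks with spherical proposals. The value of $k$ needed to come within a given percentage of the full-update gap depends on $\Lambda$, but not on $d$ or on the correlations. Very small blocks can be strictly worse per iteration, by Proposition 5.3(i).

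For product targets, the rate 0.234 maximizes the speed of a single component, while the spectral gap may call for a rate as high as 0.355. By Corollary 5.2(iv), the traditional rule loses at most 9% of the gap.

Theorem 4.1 is confined to bounded $l\sqrt L$. This may exclude the best proposal scale when a few directions are much more sharply curved than the rest. The results are stationary or $L^2$ statements, so they do not describe the initial phase from a distant starting point. We have not treated Langevin proposals.

## APPENDIX

**A.1. Proofs of Section 3.** Recall that $I<\infty$ if and only if $\sqrt f$ belongs to the Sobolev space $H^1(\mathbb R)$. In that case $(\sqrt f)'=\rho\sqrt f/2$ and $f'\in L^1$. Let $X\sim\pi_d$, and let $\mathbb E^*$ denote expectation given $1\in S$.

LEMMA A.1. *Under the conditions of Theorem 3.1(i), the acceptance rate tends to $a(l\sqrt I)$. Let $V\in C_c^\infty(\mathbb R)$ or $V(x)=x$, regarded as a function of the first component. Then*
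$$\mathbb E\big|d(P-1)V(X)-\tfrac12h(l)(V''+\rho V')(X_1)\big|\to0.$$

PROOF. Put $s=l\sqrt I$. Since $\sqrt f\in H^1$, the family of densities $f(x+\theta z)\varphi(z)$ is differentiable in quadratic mean at $\theta=0$, with score $z\rho(x)$. Le Cam's expansion ([15], Theorem 7.2) gives
$$\Delta_d:=\sum_{i\in S\setminus\{1\}}\log\frac{f(Y_i)}{f(X_i)}=\sigma\sum_{i\in S\setminus\{1\}}Z_i\rho(X_i)-\frac{s^2}2+o_{\mathbb P}(1).$$
Given $X$ and $S$, the first term on the right is centered normal. Its variance tends to $s^2$ in probability by the law of large numbers. Hence, for each $r\ge0$,
$$\Psi_d(r):=\mathbb E^*[1\wedge re^{\Delta_d}\mid X]\to\Psi(r):=\mathbb E[1\wedge re^{sZ_1-s^2/2}]$$
in probability. Here $\Psi(1)=a(s)$ and $\Psi'(1)=a(s)/2$.

Let $R=f(Y_1)/f(X_1)$. Since $f'\in L^1$, continuity of translations gives
$$\mathbb E^*\big[(1+|Z_1|)\,|(R-1)/\sigma-Z_1\rho(X_1)|\big]\to0.\tag{A.1}$$
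In particular, $R\to1$ in probability. Write $\Psi_d(R)=\Psi_d(1)+(R-1)q_d$, with $q_d=a(s)/2$ if $R=1$. The function $\Psi_d$ is concave and nondecreasing with values in $[0,1]$, so $0\le q_d\le1$. When $|R-1|\le\epsilon$, the number $q_d$ lies between the slopes of the chords over $[1-\epsilon,1]$ and $[1,1+\epsilon]$. Thus $q_d\to a(s)/2$ in probability.

By exchangeability the acceptance rate is $\mathbb E^*\Psi_d(R)$, which tends to $a(s)$. Finally, with $D=V(Y_1)-V(X_1)$,
$$d(P-1)V(X)=l_d^2\,\Psi_d(1)\,\mathbb E^*\Big[\frac D{\sigma^2}\Bigm|X\Big]+l_d^2\,\mathbb E^*\Big[\frac D\sigma\,\frac{R-1}\sigma\,q_d\Bigm|X\Big].$$
The result follows from Taylor's theorem, (A.1) and dominated convergence. □

PROOF OF THEOREM 3.1. (i) Decompose $U^d-U^d_0$ into a predictable part and a martingale. The predictable part is $d^{-1}$ times a partial sum of stationary variables, which are uniformly integrable by Lemma A.1 with $V(x)=x$. Truncating these variables shows that this part is tight, with continuous limits. The martingale increments have conditional variances at most $l_d^2/d$, so the martingale is tight by Aldous's criterion. The probability that $U^d$ has a jump exceeding $\epsilon$ before time $t$ is at most $tk\,\mathbb P(\sigma|Z_1|>\epsilon)\to0$. Hence $U^d$ is tight, and every limit $U$ is continuous with all marginals equal to $f$.

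Since $U^d$ and $U$ both have marginals $f$, we may approximate $\rho$ in $L^1(f)$ by bounded continuous functions, uniformly in $d$. Lemma A.1 then shows that
$$V(U_t)-\tfrac12h(l)\int_0^t(V''+\rho V')(U_r)\,dr$$
is a martingale for each $V\in C_c^\infty$. So $U$ is a weak solution of (3.2). Moreover, $\mathbb E\int_0^t\rho(U_r)^2dr=tI<\infty$. For a constant diffusion coefficient, weak solutions whose drift is a.s. square integrable in time are unique in law ([9], Proposition 5.3.10). This proves (i).

(ii) For any density $f$, Plancherel's theorem gives
$$\kappa(\sigma):=\mathbb E\int\sqrt{f(x)f(x+\sigma Z_1)}\,dx=\int e^{-\sigma^2t^2/2}\,\big|\widehat{\sqrt f}(t)\big|^2dt .$$
Since $1\wedge r\le\sqrt r$, the acceptance rate is at most $\kappa(\sigma)^k$. For the same reason, $V(x)=\arctan x_1$ satisfies
$$d\,\mathcal E(V)\le Ck(\sigma^2\wedge1)\,\kappa(\sigma)^{k-1}.\tag{A.2}$$
If $I=\infty$, then $(1-\kappa(\sigma))/\sigma^2\to\infty$ as $\sigma\to0$ by Fatou's lemma, so $\kappa(\sigma)^{k-1}\to0$. It remains to note that
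$$\mathbb E\{V(X_{[dt]})-V(X_0)\}^2=2\langle V,(1-P^{[dt]})V\rangle\le2td\,\mathcal E(V)\to0.\qquad\square$$

**A.2. Proofs of Section 4.** By rescaling space we may take $L=1$, so that $l\le\Lambda$. Constants $C$ depend only on $\Lambda$. Since $\sigma^2\le1/8$, we have $\mathbb Ee^{2|W|^2}\le C$. We use this in Hölder's inequality without comment. Put $g_i=\partial_ig$, $s=|p|$ and $\mathcal Q=(2d/l^2)\mathcal E$.

Let $H$ be the space of functions or vector fields with
$$\|v\|_H^2=\|v\|^2+\|\nabla v\|^2<\infty,$$
where $\nabla v$ is measured in the Hilbert–Schmidt norm. Cutting off and mollifying shows that $C_c^\infty$ is dense in $H$, and also in the corresponding second-order space.

Let $\delta v=-\operatorname{div}v-v\cdot\nabla g$, so that $\langle F,\delta v\rangle=\langle\nabla F,v\rangle$. Two integrations by parts give the Bochner identity
$$\langle\delta u,\delta v\rangle=\int\Big\{\sum_{i,j}\partial_ju_i\,\partial_iv_j-u^T\nabla^2g\,v\Big\}d\pi,\qquad\text{whence}\quad\|\delta v\|\le\|v\|_H.\tag{A.3}$$
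Both statements extend to $H$ by density.

Call a matrix function *admissible* if it has the form
$$N(p)=\nu_0(|p|)\mathrm{Id}+\nu(|p|)\hat p\hat p^T,$$
where $\nu_0$ and $\nu$ are bounded by $C$ and $C$-Lipschitz, and $\nu(0)=0$. Both $M$ and $M^{-1}$ are admissible. An admissible $N$ is $C$-Lipschitz in operator norm. Since $|\partial_ip|\le l/\sqrt d$, it follows that
$$\sum_i|\{\partial_iN(p)\}v|^2\le C|v|^2,\qquad\|N(p)v\|_H\le C\|v\|_H.\tag{A.4}$$

We cannot discard sets of small probability, because they may determine the gap. Our estimates therefore carry an arbitrary weight $\psi\in H$.

LEMMA A.2. *For scalar $\psi\in H$ and every integer $m\ge0$,*
$$\|\psi\,(|g_i|-2m)_+\|^2\le2^{1-m}\|\psi\|^2+8\|\partial_i\psi\|^2.$$

PROOF. We may take $\psi\in C_c^\infty$. For $T\ge0$, let $e_T=\operatorname{sign}(g_i)(|g_i|-T)_+$ and $J(T)=\|\psi e_T\|^2$. Then
$$J(T)\le\int\psi^2e_Tg_i\,d\pi=-\int\partial_i(\psi^2e_T)\,d\pi\le\|\psi\mathbf 1_{\{|g_i|>T\}}\|^2+\tfrac12J(T)+2\|\partial_i\psi\|^2 .$$
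Hence $J(0)\le2\|\psi\|^2+4\|\partial_i\psi\|^2$, and $J(T)\le\frac12J(T-2)+4\|\partial_i\psi\|^2$ for $T\ge2$. Now iterate. □

*In Lemmas A.3–A.5 we take $k=d$*, so that $p=\sigma\nabla g$. Write $w=\sigma z$ and $\xi=\hat p\cdot z$, and let $\mathbb E$ integrate over $z=Z$ only. For $t\in\{\frac12,1\}$, put
$$r_t(x,z)=g(x+tw)-g(x)-t\,p\cdot z+t^2s^2/2 .$$
Then $|r_t|\le(|w|^2+s^2)/2$. Define $\eta(x)\ge0$ by
$$\eta^2=\mathbb E[r_1^2+r_{1/2}^2]\,\mathbf 1_{\{s\le4\Lambda\}}+\mathbf 1_{\{s\ge3\Lambda\}}.$$

LEMMA A.3. *For $v\in H$, we have $\|\eta v\|\le C\sigma\|v\|_H$, and hence $\int\eta|v|^2d\pi\le C\sigma\|v\|_H^2$.*

PROOF. Taking $\psi=|v|$, it suffices to treat a compactly supported Lipschitz scalar $\psi$. Summing Lemma A.2 over $i$ with $m=0$ gives
$$\|s\psi\|^2\le2l^2\|\psi\|^2+8\sigma^2\|\nabla\psi\|^2 .$$
If $\psi$ vanishes on $\{s<2\Lambda\}$, the first term on the right is at most $\frac12\|s\psi\|^2$, so $\|s\psi\|\le4\sigma\|\nabla\psi\|$. Multiplying a general $\psi$ by a Lipschitz cutoff in $s$ gives $\|\psi\mathbf 1_{\{s\ge3\Lambda\}}\|\le C\sigma\|\psi\|_H$.

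Next, $|\nabla_zr_1|\le\sigma|w|$, so the Gaussian Poincaré inequality gives $\operatorname{Var}_Zr_1\le\sigma^2l^2$. To treat the mean, let
$$\beta(x)=\int_0^12t\,\mathbb E\nabla g(x+tW)\,dt.$$
This field is 1-Lipschitz, and $|\beta-\nabla g|\le l$. Gaussian integration by parts gives $\mathbb E[g(x+W)-g(x)]=\frac12\sigma^2\operatorname{div}\beta$. Therefore
$$2\psi\,\mathbb Er_1=\sigma^2\{-\delta(\psi\beta)-\beta\cdot\nabla\psi+\psi(\nabla g-\beta)\cdot\nabla g\}.$$
Suppose that $\psi$ vanishes on $\{s>5\Lambda\}$. On its support, $\sigma|\nabla g|$, $\sigma|\beta|$ and $\sigma|\nabla\beta|\le\sigma\sqrt d$ are all at most $C$. So (A.3) gives $\|\psi\,\mathbb Er_1\|\le C\sigma\|\psi\|_H$. A cutoff equal to 1 on $\{s\le4\Lambda\}$ gives the required bound for general $\psi$. Replacing $l$ by $l/2$ gives the bound for $r_{1/2}$. □

LEMMA A.4. *For $G\in C_c^\infty$, we have $\mathcal Q(G)\le\mathcal D(G)+C\sigma\|\nabla G\|_H^2$.*

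PROOF. Taking the midpoint of the move as the variable $x$, we get $\mathcal Q(G)=\int\mathbb E[\omega D^2]\,d\pi$, where
$$D=\frac{G(x+w/2)-G(x-w/2)}\sigma,\qquad\omega=\frac{\pi(x+w/2)\wedge\pi(x-w/2)}{\pi(x)} .$$
Let $\omega_0=e^{-s|\xi|/2-s^2/8}$ and $\omega_+=e^{-s|\xi|/2+|w|^2/8}$. Then $\omega\le\omega_+$, and
$$\omega-\omega_0\le\omega\log(\omega/\omega_0)\le e^{|w|^2/8}\{|r_{1/2}(x,z)|+|r_{1/2}(x,-z)|\}.$$
Since $\omega_0\varphi(\xi)=\varphi(|\xi|+s/2)$, we have $\mathbb E[\omega_0ZZ^T]=M(p)$ when $s\le4\Lambda$. When $s>4\Lambda$, we have $\eta=1$. In both cases,
$$\mathbb E[\omega\,(Z\cdot\nabla G)^2]\le\nabla G^TM(p)\nabla G+C\eta|\nabla G|^2.\tag{A.5}$$

The remainder $R=D-z\cdot\nabla G(x)$ is odd in $z$, and
$$|\nabla_zR|\le\frac12\int_{-1/2}^{1/2}|\nabla^2G(x+tw)w|\,dt .$$
The measure $\omega_+e^{-|z|^2/2}dz$ is even and $\frac12$-strongly log-concave. Its Poincaré inequality [3] gives $\mathbb E[\omega_+R^2]\le2\,\mathbb E[\omega_+|\nabla_zR|^2]$. Also, $\pi(x)\omega_+\le e^{|w|^2/4}\pi(x+tw)$ for $|t|\le\frac12$. Translating $x$ and using the rotational symmetry of $W$, we obtain
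$$\int\mathbb E[\omega R^2]\,d\pi\le\int\mathbb E\big[e^{|W|^2/4}|\nabla^2G\,W|^2\big]d\pi\le C\sigma^2\|\nabla^2G\|^2 .$$
Combine this with (A.5) and Lemma A.3, using Minkowski's inequality. □

The lower bound is stated in dual form, so that the error term involves no derivatives of $F$.

LEMMA A.5. *For a function $F$ and a vector field $v$ in $C_c^\infty$,*
$$\langle F,\delta v\rangle^2\le\mathcal Q(F)\Big\{\int v^TM(p)^{-1}v\,d\pi+C\sigma\|v\|_H^2\Big\}.$$

PROOF. *Step 1: a flow identity.* The function $D(x,z)=F(x+\sigma z)-F(x)$ satisfies $\nabla_zD-\sigma\nabla_xD=\sigma\nabla F(x)$. Let $\theta(x,z)$ be a vector field with $\mathbb E\theta=v$. The field used below is bounded, locally Lipschitz and compactly supported in $x$, and its derivatives grow at most linearly in $z$. Write $\delta_z\theta=z\cdot\theta-\operatorname{div}_z\theta$, and let $\delta$ act in $x$. Integrating by parts in each variable gives
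$$\sigma\langle F,\delta v\rangle=\int\mathbb E[D\,(\delta_z\theta-\sigma\delta\theta)]\,d\pi .$$
Let $\alpha=1\wedge\pi(x+w)/\pi(x)$ and $\|j\|_*^2=\int\mathbb E[j^2/\alpha]\,d\pi$. By the Cauchy–Schwarz inequality,
$$\langle F,\delta v\rangle^2\le\mathcal Q(F)\,\|\delta_z\theta-\sigma\delta\theta\|_*^2.\tag{A.6}$$

*Step 2: the choice of $\theta$.* Let $\zeta=\zeta(s)$ equal 1 on $[0,3\Lambda]$, equal 0 on $[4\Lambda,\infty)$, and be linear in between. Fix a smooth function $\chi$ supported in $[0,1]$ with $\mathbb E\chi(Z_1)=1$. Put $y=s/2+|\xi-s/2|$, and define $\theta=\omega_1v_1+\omega_2v_2+\omega_3v_3$ by
$$\begin{aligned}
\omega_1&=1\wedge e^{s\xi-s^2/2},& v_1&=\zeta M(p)^{-1}v,\\
\omega_2&=\omega_1\Phi(-y)/\varphi(y),& v_2&=-\tfrac12s\,(\hat p\cdot v_1)\hat p,\\
\omega_3&=\chi(\xi),& v_3&=(1-\zeta)v .
\end{aligned}$$
(In this proof the subscripts label the three fields.) Each $v_j$ is an admissible matrix times $v$, so $\|\delta v_j\|\le C\|v\|_H$ by (A.3) and (A.4).

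We have $\omega_1\varphi(\xi)=\varphi(y)$ and
$$-\frac{\partial}{\partial\xi}\Big\{\varphi(y)-\frac s2\Phi(-y)\Big\}=\Big(\xi-\frac s2\Big)\varphi(y).$$
Treating separately the parts of $v_1$ parallel and orthogonal to $\hat p$, we find that
$$j_0:=\delta_z(\omega_1v_1+\omega_2v_2)=\omega_1\,(z-p/2)\cdot v_1 .$$
The function $\varphi(y)$ is symmetric about $\xi=s/2$. So for $s\le4\Lambda$,
$$\mathbb E[\omega_1(Z-p/2)]=0,\qquad\mathbb E[\omega_1(Z-p/2)(Z-p/2)^T]=M(p).$$
Hence $\mathbb E[\omega_1v_1+\omega_2v_2]=\mathbb E[Zj_0]=M(p)v_1=\zeta v$, and $\mathbb E\theta=v$ as required.

*Step 3: the main term.* We have $\omega_1/\alpha\le e^{|r_1|}\le1+|r_1|e^{|r_1|}$, and $v_1=0$ for $s\ge4\Lambda$. Therefore $\mathbb E[j_0^2/\alpha]\le v_1^TM(p)v_1+C\eta|v|^2$. By Lemma A.3,
$$\|j_0\|_*^2\le\int v^TM(p)^{-1}v\,d\pi+C\sigma\|v\|_H^2.\tag{A.7}$$

*Step 4: the errors.* The field $\theta$ vanishes on the open set $\{s>4\Lambda,\ \xi<0\}$. Off that set, $1/\alpha\le e^{4\Lambda|\xi|+|w|^2/2}$, and this bound has second moment at most $C$. Since $\delta_z(\omega_3v_3)=\chi(\xi)\,z\cdot v_3-\chi'(\xi)\,\hat p\cdot v_3$, we get
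$$\|\delta_z(\omega_3v_3)\|_*\le C\|v_3\|\le C\|\eta v\|\le C\sigma\|v\|_H.\tag{A.8}$$

The Mills ratio $\Phi(-y)/\varphi(y)$ and its derivative are bounded on $[0,\infty)$, and $|\nabla_p\xi|\le|z|/s$. Also, $|v_2|\le Cs|v|$, and $v_3=0$ for $s\le3\Lambda$. As $p$ is $\sigma$-Lipschitz, it follows that
$$|\omega_j|\le C,\qquad|v_j|\,|\nabla_x\omega_j|\le C\sigma(1+|z|)|v|.$$
(On $\{p=0\}$, the Lipschitz fields $\omega_2v_2$ and $\omega_3v_3$ vanish, and so do their derivatives a.e.) Thus $|\delta\theta|\le C\sum_j|\delta v_j|+C(1+|w|)|v|$, which gives $\|\sigma\delta\theta\|_*\le C\sigma\|v\|_H$. Insert this bound, (A.7) and (A.8) into (A.6). □

We now return to general $k$. The next lemma is the reason that the block size disappears.

LEMMA A.6. *Let $N$ be admissible and let $p_S=\sigma(\nabla g)_S$. For every vector field $v\in H$,*
$$\Big|\frac dk\,\mathbb E_S\int v_S^TN(p_S)v_S\,d\pi-\int v^TN(p)v\,d\pi\Big|\le C\,\frac{\log k}{\sqrt k}\,\|v\|_H^2 .$$

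PROOF. Put $s_S=|p_S|$ and $V_S=(d/k)|v_S|^2$, so that $\mathbb E_SV_S=|v|^2$. We shall use the sampling bound $\operatorname{Var}_S(\sum_{i\in S}c_i)\le(k/d)\sum_ic_i^2$. We first show that
$$\int\mathbb E_S[V_S(s_S-s)^2]\,d\pi\le C\frac{(\log k)^2}k\|v\|_H^2.\tag{A.9}$$

Let $T=2\lceil\log_2k\rceil$. Write $\nabla g=y+e$, where $y_i$ is $g_i$ truncated to $[-T,T]$. Then
$$\frac{|s_S-s|}{l}\le\Big|\frac{|y_S|}{\sqrt k}-\frac{|y|}{\sqrt d}\Big|+\frac{|e_S|}{\sqrt k}+\frac{|e|}{\sqrt d}.$$
The first term is zero if $y=0$. Otherwise its second moment is at most $\operatorname{Var}_S(|y_S|^2/k)/(|y|^2/d)\le T^2/k$. The law of $S$ given $i\in S$ can be obtained by changing at most one element of $S$, which changes $|y_S|$ by at most $T$. So the conditional second moment is at most $4T^2/k$. Also,
$$\mathbb E_S\big[|e_S|^2/k\bigm| i\in S\big]\le g_i^2/k+|e|^2/d .$$
Consequently,
$$\begin{aligned}
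\mathbb E_S[V_S(s_S-s)^2]&=\sum_iv_i^2\,\mathbb E_S[(s_S-s)^2\mid i\in S]\\
&\le C\Big\{\frac{T^2}k|v|^2+\frac1k\sum_ig_i^2v_i^2+\frac{|e|^2}d|v|^2\Big\}.
\end{aligned}$$
Lemma A.2, applied with $\psi=v_i$ and then with $\psi=|v|$, gives
$$\int\sum_ig_i^2v_i^2\,d\pi\le8\|v\|_H^2,\qquad\int\frac{|e|^2}d|v|^2d\pi\le\frac8k\|v\|_H^2.\tag{A.10}$$
This proves (A.9).

The scalar part of $N$ contributes a pointwise error of at most $C\,\mathbb E_S[V_S|s_S-s|]$. For the rank-one part, put $q_S=\sqrt{d/k}\,\hat p_S\cdot v_S$ and $q=\hat p\cdot v$. The variable
$$s_Sq_S=\frac{l\sqrt d}{k}\sum_{i\in S}g_iv_i$$
has mean $sq$ and variance at most $(l^2/k)\sum_ig_i^2v_i^2$. Since $|\nu(s)|\le Cs$ and $q_S^2\le V_S$,
$$\begin{aligned}
|\nu(s_S)q_S^2-\nu(s)q^2|&\le C|s_S-s|V_S+C|sq_S-sq|\,|q_S+q|\\
&\le C\big\{|s_S-s|V_S^{1/2}+|s_Sq_S-sq|\big\}\big(V_S^{1/2}+|v|\big).
\end{aligned}$$
Integrate both errors, using the Cauchy–Schwarz inequality, (A.9) and (A.10). □

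LEMMA A.7. *If $G\in\operatorname{Dom}\mathcal A$, then $\nabla G\in H$ and $\|\nabla G\|_H^2\le C\{\mathcal D(G)+\|\mathcal AG\|^2\}$.*

PROOF. The coefficients $\pi M(p)$ are locally Lipschitz and locally uniformly elliptic. So $G$ has locally square integrable second derivatives ([5], Theorem 8.8).

Suppose first that $G$ has compact support, and put $v=\nabla G$. By (A.3), (A.4) and the symmetry of $\nabla v$,
$$\|\mathcal AG\|\,\|v\|_H\ge\langle\delta(Mv),\delta v\rangle\ge b(4\Lambda)\|\nabla v\|^2-C\|v\|\,\|\nabla v\|-\|v\|^2 .$$
Since $\|v\|^2\le C\mathcal D(G)$, this gives the bound.

In general, let $\vartheta_n(x)=\vartheta(x/n)$, where $\vartheta\in C_c^\infty$ equals 1 on the unit ball. As $\nabla g$ grows at most linearly, $\mathcal A\vartheta_n$ is bounded uniformly in $n$, and it vanishes on $\{|x|<n\}$. Hence
$$\mathcal A(\vartheta_nG)=\vartheta_n\mathcal AG-2\nabla\vartheta_n^TM\nabla G+G\mathcal A\vartheta_n\to\mathcal AG\quad\text{in }L^2(\pi).$$
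Also $\mathcal D(\vartheta_nG)\to\mathcal D(G)$, and Fatou's lemma completes the proof. □

PROOF OF THEOREM 4.1. Given $S$ and $x_{S^c}$, the algorithm is a full RWM step in dimension $k$ with the same $l$. Its target is the conditional density, whose score is 1-Lipschitz. So Lemmas A.4 and A.5 apply to it, with $p_S$ in place of $p$.

Average the conditional quantities over $S$ and $x_{S^c}$, and multiply by $d/k$. The conditional versions of $\mathcal Q(F)$ and $\langle\nabla F,v\rangle$ then become $\mathcal Q(F)$ and $\langle\nabla F,v\rangle$, while that of $\|v_S\|_H^2$ becomes at most $\|v\|_H^2$. Put $\varepsilon'=Ck^{-1/2}\log k$. Lemma A.6, together with the Cauchy–Schwarz inequality for the second line, gives
$$\begin{aligned}
\mathcal Q(G)&\le\mathcal D(G)+\varepsilon'\|\nabla G\|_H^2,\\
\langle F,\delta v\rangle^2&\le\mathcal Q(F)\Big\{\int v^TM(p)^{-1}v\,d\pi+\varepsilon'\|v\|_H^2\Big\}.
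\end{aligned}$$
The form $\mathcal Q$ is bounded on $L^2(\pi)$. So these inequalities extend by density to $G\in\operatorname{Dom}\mathcal A$, $F\in L^2(\pi)$ and $v\in H$.

Choose the constant in $\varepsilon$ large enough, and at least $\Lambda^2$. The first inequality and Lemma A.7 give $\mathcal Q(G)\le\langle\mathcal AG,\mathcal BG\rangle$, which is the upper bound in (4.3). In the second, take $G=\mathcal B^{-1}F$ and $v=M(p)\nabla G$, so that $\delta v=\mathcal AG$. By (A.4) and Lemma A.7,
$$\langle F,\mathcal AG\rangle^2\le\mathcal Q(F)\langle\mathcal AG,\mathcal BG\rangle=\mathcal Q(F)\langle F,\mathcal AG\rangle .$$
Thus $\langle F,\mathcal A\mathcal B^{-1}F\rangle\le\mathcal Q(F)$. □

PROOF OF COROLLARY 4.2. Write $Q=(2d/l^2)(1-P)$ and $B(x)=1+\varepsilon+\varepsilon x$.

(i) Let $u_n$ be $x_1$ truncated to $[-n,n]$. Then $\mathcal D(u_n)\le1$ and $-\operatorname{Cov}_\pi(u_n,g_1)=\int u_n'\,d\pi\to1$. Lemma A.2 gives $\|g_1\|^2\le2$, so $\liminf\operatorname{Var}_\pi u_n\ge\frac12$ and $\lambda\le2$. The functions $x/B(x)$ and $xB(x)$ are increasing. Hence (4.3), restricted to centered functions, places the gap of $Q$ between $\lambda/B(\lambda)$ and $\lambda B(\lambda)$.

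(ii) Inversion reverses inequalities between nonnegative forms. Apply this to (4.3), using
$$\frac{B(x)}x=\frac{1+\varepsilon}x+\varepsilon,\qquad\frac1{xB(x)}\ge\frac1{(1+\varepsilon)x}-\varepsilon .$$
The claim follows, since $\frac{l^2}{4d}\operatorname{var}(F,P)=\langle F,Q^{-1}F\rangle-\frac{l^2}{4d}\|F\|^2$ and $l^2/d\le\varepsilon$.

(iii) For $x\ge0$,
$$\Big|\frac1{1+txB(x)^{\pm1}}-\frac1{1+tx}\Big|\le\frac{B(x)-1}{1+tx}\le\varepsilon(1+1/t).$$
So (4.3) gives $\|(1+tQ)^{-1}-(1+t\mathcal A)^{-1}\|\le\varepsilon(1+1/t)$. The function $y\mapsto e^{1-1/y}$ on $(0,1]$ extends to an element of $C_c^\infty(\mathbb R)$. By Fourier inversion it is therefore Lipschitz on self-adjoint operators. It follows that $\|e^{-tQ}-e^{-t\mathcal A}\|\le C'\varepsilon(1+1/t)$. Finally, $tQ=n(1-P)$ and $0\le P\le1$, so $\|P^n-e^{-tQ}\|\le1/n\le\varepsilon/t$. □

PROOF OF COROLLARY 4.3. Take $L=1$. For $l=\Lambda=1$, we have $\lambda\ge b(4)\mu$ by [3]. So $d\operatorname{Gap}(P_{k,1})$ is bounded away from zero for $k\ge8$.

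Strong concavity gives $\pi(x)\wedge\pi(x+w)\le e^{-\mu|w|^2/8}\pi(x+w/2)$. The test function $x_1$ has variance at least $\frac12$, so for $k\ge4$,
$$d\operatorname{Gap}(P_{k,l})\le\mathbb E[|W|^2e^{-\mu|W|^2/8}]=l^2\Big(1+\frac{\mu l^2}{4k}\Big)^{-k/2-1}\le l^2\Big(1+\frac{\mu l^2}{16}\Big)^{-2}.$$
Both suprema may therefore be restricted to $l\le\Lambda$, for some $\Lambda$ depending only on $\mu$. Now apply Corollary 4.2(i) to both block sizes. □

**A.3. Proofs of Section 5.** With $s=l\sqrt I$, the Cauchy–Schwarz inequality allows us to write (5.1) as
$$2I\,\Gamma(l)=\inf_u\{s^2a(s)A_1(u)+s^2b(s)A_2(u)\},\tag{A.11}$$
where $A_1,A_2\ge0$ do not depend on $l$. In particular, $\Gamma$ is continuous and tends to zero at $0$ and $\infty$.

PROOF OF THEOREM 5.1. Rescale so that $\rho$ is 1-Lipschitz. Then $0<I\le2$. By passing to subsequences, it suffices to consider $l_d\to l\in[0,\infty]$.

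The function $1-\kappa(\sigma)$ is concave and increasing in $\sigma^2$, so it is at least $c(\sigma^2\wedge1)$ for some $c>0$. Thus (A.2) gives $d\operatorname{Gap}\to0$ when $l=0$ or $l=\infty$. Otherwise take $\Lambda=1\vee\sup_dl_d$, so that $l\sqrt I<4\Lambda$. By Corollary 4.2(i), we must show that the gap $\lambda_d$ of (4.2) tends to $\gamma=\gamma(l)$.

*Upper bound.* Let $G=d^{-1/2}\sum_iu(x_i)$ with $u\in C_c^\infty$. Then $\operatorname{Var}G=\operatorname{Var}_fu$. By the law of large numbers,
$$|p|\to l\sqrt I,\qquad|\nabla G|^2\to\mathbb E_f[u'^2],\qquad\hat p\cdot\nabla G\to\mathbb E_f[\rho u']/\sqrt I$$
in probability. By bounded convergence, $\mathcal D(G)$ tends to the numerator in (5.1). Hence $\limsup\lambda_d\le\gamma$.

*Lower bound.* We may assume that $\gamma>0$, so that $\operatorname{Var}_fu\le\gamma^{-1}\mathbb E_f[u'^2]$. Let $E_i$ denote integration over $x_i$. Suppose that $R_1,\dots,R_d$ satisfy $E_iR_i=0$. Since the $E_i$ are commuting projections,
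$$\Big\|\sum_iR_i\Big\|^2=\sum_{i,j}\langle(1-E_j)R_i,(1-E_i)R_j\rangle\le\sum_i\|R_i\|^2+\frac1\gamma\sum_{i\ne j}\|\partial_jR_i\|^2 .$$
Consequently, for a bounded function $\phi$ and a vector field $w\in H$,
$$\Big\|\sum_i(1-E_i)[\phi(x_i)w_i]\Big\|^2\le(1+1/\gamma)\|\phi\|_\infty^2\|w\|_H^2.\tag{A.12}$$

Choose a centered $G$ of norm one in the spectral subspace of $\mathcal A$ for $[0,\lambda_d+1/d]$, and put $v=\nabla G$. Then $\mathcal D(G)\le\lambda_d+1/d$, and $\|v\|_H\le C$ by Lemma A.7.

Fix $T=2m$ with $m\ge1$. Let $\rho_T$ be $\rho$ truncated to $[-T,T]$, and put $y_i=\rho_T(x_i)$ and $I_T=\mathbb E_f[\rho_T^2]$. Let $a_T$ and $b_T$ be the values of $a$ and $b$ at $l\sqrt{I_T}$. By Lemma A.2 with $\psi=|v|$, replacing $\nabla g$ by $y$ in $M(p)$ changes $\mathcal D(G)$ by at most $C(2^{-m}+1/d)^{1/2}$.

Apply (A.12) with $\phi=\rho_T^2-I_T$ and $w_i=|v|/d$. Since $\phi$ is centered, the Poincaré inequality also gives
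$$\big\|E_i[\phi(x_i)|v|]\big\|\le\gamma^{-1/2}\|\phi\|_\infty\,\big\|\partial_i|v|\big\| .$$
Together these show that $\big\||v|\,(|y|^2/d-I_T)\big\|=O(d^{-1/2})$ for fixed $T$. Therefore
$$\mathcal D(G)\ge a_T\|v\|^2-\frac{a_T-b_T}{I_T}\,\frac{\|y\cdot v\|^2}d-C2^{-m/2}-o(1).$$
A second application of (A.12), with $\phi=\rho_T$ and $w=v$, gives
$$\frac{\|y\cdot v\|}{\sqrt d}\le\frac1{\sqrt d}\Big\|\sum_iE_i[y_iv_i]\Big\|+o(1)\le\Big(\sum_i\|E_i[y_iv_i]\|^2\Big)^{1/2}+o(1).$$
Now let $d\to\infty$ and then $T\to\infty$. Since $\rho_T\to\rho$ in $L^2(f)$ and $\|v\|\le C$, we obtain
$$\liminf_d\lambda_d\ge\liminf_d\sum_i\Big\{a\|v_i\|^2-\frac{a-b}I\|E_i[\rho(x_i)v_i]\|^2\Big\}.$$
By (5.1), applied in the variable $x_i$, the $i$th term is at least $\gamma\|G-E_iG\|^2$. By the Efron–Stein inequality, the sum is at least $\gamma\operatorname{Var}G=\gamma$. □

PROOF OF COROLLARY 5.2. The Poincaré inequality makes $\Gamma$ positive. By Theorem 5.1, every limit point $l$ of $l_d$ maximizes $\Gamma$. By Theorem 3.1, the corresponding acceptance rates tend to $a(l\sqrt I)$.

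Both coefficients in (A.11) increase strictly on $(0,s_b]$ and decrease strictly on $[s_a,\infty)$. This proves (i). At $s_a$, the first coefficient is maximal and the second is more than 0.91 times its maximum. This proves (iv).

For (ii), let $c_n$ be the coefficients of $u$ in the orthonormal Hermite basis. Then $\operatorname{Var}_fu=\sum_{n\ge1}c_n^2$, and the numerator in (5.1) is
$$ac_1^2+2bc_2^2+a\sum_{n\ge3}nc_n^2 .$$
So $\gamma=\min\{a,2b\}$. Thus $\Gamma(l)\le l^2b(l)$, with equality at $s_b$, and $s_b$ is the unique maximizer.

For (iii), the numerator and denominator of (5.1) both split over the odd and even parts of $u$. For odd $u$, $\mathbb E_f[\rho u']=0$. Let $\lambda_o$ be the infimum of $\mathbb E_f[u'^2]/\operatorname{Var}_fu$ over odd $u$. Taking $u(x)=x$ shows that $\lambda_o\le1/5$. For even $u$, this quotient is the same under $f$ as under $N(2,1)$, so it is at least 1. Hence $\gamma\le a\lambda_o$ for all $l$, with equality when $b\ge a/5$. This holds at $l\sqrt I=s_a$, which is therefore the unique maximizer. □

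PROOF OF PROPOSITION 5.3. (i) Use the test function $g=\log\pi$, whose variance is $d/2$. Given $|W|=r$, the variable $\Delta=g(X+W)-g(X)$ is $N(-r^2/2,r^2)$, and so
$$\mathbb E\big[\Delta^2(1\wedge e^\Delta)\bigm||W|=r\big]=r^2b(r).$$
This proves the first bound. For fixed $k$, the quantity $\mathbb E[|W|^2b(|W|)]$ does not depend on $d$, is continuous in $l$, and tends to zero at $0$ and $\infty$. So it attains its maximum. That maximum is less than $s_b^2b(s_b)$, because $|W|$ has a density.

(ii) Use as test functions the indicators of balls shrinking to the origin. This bounds the gap by the acceptance probability at the origin, which is $(\mathbb Ee^{-\sigma|Z_1|})^k\le e^{-ck\sigma}$. The double exponential density satisfies a Poincaré inequality, so $\Gamma(l)>0$. □
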